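\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mdr}{mdr}

\begin{document}

\title[Syzygies of nodal hypersurfaces in arbitrary characteristic]
{On the syzygies of nodal hypersurfaces in arbitrary characteristic}
\author{Claude}
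\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J70, 14G17; Secondary 13D02, 13A35, 14B05}
\keywords{nodal hypersurfaces, syzygies, Frobenius, Witt vectors, Newton polytope}

\begin{abstract}
Dimca and Dimca--Sticlaru used Hodge theory to find the sharp lower bound for the degree of a nontrivial Jacobian syzygy of a complex nodal hypersurface. We prove their bound in characteristic $p$ for hypersurfaces in $\PP^n$, $n\le 2p+2$, which lift with their nodes modulo $p^2$. Without a lifting the bound is false in every positive characteristic, and we find its optimal replacement. In particular, Severi's classical theorem on the nodes of a surface holds in every odd characteristic, and is sharp in each of them. The proofs are elementary. They also give a refinement in terms of Newton polytopes, valid over $\C$ as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

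Let $\kk$ be an algebraically closed field of characteristic $p\ge 0$ and let $S=\kk[x_0,\dots,x_n]$, with $n\ge2$. Consider a form $f\in S$ of degree $d\ge3$, its partial derivatives $f_0,\dots,f_n$, and the hypersurface $D:f=0$ in $\PP^n$. We write $K^*(f)$ for the complex of polynomial differential forms with differential $df\wedge$, graded by $|x_j|=|dx_j|=1$. Then $H^n(K^*(f))_{n+r}$ is the space of syzygies
$$a_0f_0+\dots+a_nf_n=0,\qquad a_j\in S_r,$$
modulo the Koszul ones. The least $r$ for which this space is nonzero is denoted by $\mdr(D)$.

A \emph{node} of $D$ is a singular point at which the Hessian matrix of an affine equation is invertible. For $p=2$ this forces $n$ to be even. We call $D$ \emph{nodal} if it is singular and all its singular points are nodes. The following result is due to Dimca and Sticlaru \cite{DSt} for $n$ even, and to Dimca \cite[Theorem 1.2]{D2} for $n$ odd.

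\begin{thm}\label{thmA}
If $\kk=\C$ and $D$ is nodal, then $H^n(K^*(f))_m=0$ for $m<nd/2$. Equivalently, $\mdr(D)\ge n(d-2)/2$.
\end{thm}

Dimca and Saito \cite[Theorem 9]{DSa} extended this to isolated weighted homogeneous singularities, with the minimal exponent in place of $n/2$. Kloosterman \cite{Kl} gave another proof for surfaces, based on Alexander polynomials. Related results for more general singularities come from the vanishing theorems for Hodge ideals \cite{MP}, \cite{Du}, \cite{Ch}. All these arguments rely on complex Hodge theory. In positive characteristic Lindner \cite{Li} has studied the defect in \'etale and rigid cohomology, but we know of no version of Theorem \ref{thmA} for a given prime $p$. The aim of this paper is to provide one.

For a finite set $\NN\ne\emptyset$ in $\PP^n$, let $\sigma(\NN)$ be the least degree in which $\NN$ imposes independent conditions on forms. If $\NN$ is the singular set of a nodal hypersurface $D$ and $p\nmid d$, then
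\begin{equation}\label{REL}
\mdr(D)=n(d-2)-\sigma(\NN),
\end{equation}
see Lemma \ref{lemdual}. For $p>0$, let $W$ be the ring of Witt vectors of $\kk$, and let $\NN$ be a set of nodes of $D$. We say that $(D,\NN)$ \emph{lifts modulo $p^e$} if $f$ lifts to a form $\tilde f$ of degree $d$ over $W/p^e$, and each point of $\NN$ lifts to a point of $\PP^n(W/p^e)$ at which $\tilde f$ and its partial derivatives vanish. Set
\begin{equation}\label{rho}
\rho=\begin{cases}\infty&\text{if }p=0,\\ p+1&\text{if $p>0$ and $(D,\NN)$ lifts modulo }p^2,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Our main result is the following.

\begin{thm}\label{thmB}
Let $\NN\neq\emptyset$ be a set of nodes of a hypersurface $D$ of degree $d\ge3$ in $\PP^n$. The other singularities of $D$ are arbitrary. Then
$$\sigma(\NN)\le\begin{cases} n(d-2)/2&\text{if }n\le2\rho,\\ (n-\rho)(d-2)-1&\text{if }n>2\rho.\end{cases}$$
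In particular, if $D$ is nodal with singular set $\NN$ and $p\nmid d$, the following hold.

\smallskip
\noindent (i) If $p=0$, or if $n\le 2p+2$ and $(D,\NN)$ lifts modulo $p^2$, then $H^n(K^*(f))_m=0$ for all $m<nd/2$.

\smallskip
\noindent (ii) If $n\ge3$, then $\mdr(D)\ge d-1$, with no lifting hypothesis.
\end{thm}

The bound $n(d-2)/2$, rounded down, is attained in every characteristic, see Example \ref{ex0}. The next theorem shows that (ii) is optimal too, and that neither the lifting hypothesis nor a restriction on $n$ can be omitted in (i).

\begin{thm}\label{thmC}
Let $p>0$ and $n\ge3$, with $n$ even if $p=2$.

\smallskip
\noindent (i) For every power $q>1$ of $p$ there is a nodal hypersurface $D\subset\PP^n$ of degree $d=q+1$ with $\mdr(D)=d-1$. For $q>3$ it violates the bound in Theorem \ref{thmA}.

\smallskip
\noindent (ii) If $n\ge4p$, there is a pair $(D,\NN)$ which lifts modulo $p^2$ and has $\sigma(\NN)>n(d-2)/2$.

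\smallskip
\noindent (iii) If $e\ge 2$ and $n>4(p^e-1)/(p-1)$, there is a nodal hypersurface of degree prime to $p$ which lifts modulo $p^e$ with all its nodes, and violates the bound in Theorem \ref{thmA}.
\end{thm}

So the range $n\le 2p+2$ for liftable pairs is optimal when $p=2$. For odd $p$ we do not settle the dimensions $2p+3\le n\le 4p-1$, see Remark \ref{rkopen}.

Severi \cite{Se} showed that the nodes of a complex nodal surface are independent in degree $2d-5$, and Dimca \cite[Corollary 1.3]{D2} lowered this to $d+[d/2]-3$. Both numbers have a meaning in characteristic $p$.

\begin{cor}\label{corSeveri}
Let $p$ be odd and let $D\subset\PP^3$ be a nodal surface of degree $d\geq 3$ with singular set $\NN$. Then $\sigma(\NN)\le2d-5$, and equality occurs for some $D$ whenever $d-1$ is a power of $p$. If $(D,\NN)$ lifts modulo $p^2$, then $\sigma(\NN)\le d+[d/2]-3$.
\end{cor}

Over $\C$, nodal surfaces of degree at most $7$ have unobstructed equisingular deformations \cite[Theorem 1.4]{D2}. To state the analogue, let $\VV_{d,\delta}$ be the $W$-scheme parametrizing surfaces of degree $d$ in $\PP^3$ with $\delta$ distinct marked nodes.

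\begin{thm}\label{thmD}
Let $p$ be odd and let $D\subset\PP^3$ be a nodal surface of degree $3\le d\le7$, whose singular set $\NN$ has $\delta$ points. The following are equivalent.
\begin{enumerate}
\item $(D,\NN)$ lifts modulo $p^2$.
\item $\sigma(\NN)\le d$.
\item $\VV_{d,\delta}$ is smooth over $W$ at $(D,\NN)$, of relative dimension $\binom{d+3}{3}-1-\delta$.
\end{enumerate}
These conditions always hold for $d\le5$. They fail for a sextic in characteristic $5$.
\end{thm}

Our method works with any Newton polytope. Let $g\in\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$ have all its exponents in a convex polytope $\Pi\subset\R^n$, and let $\NN$ be a set of nodes of $g=0$ in the torus $(\kk^*)^n$. Define $\rho$ by \eqref{rho}, where a lifting of $g$ is required to have its exponents in $\Pi$.

\begin{thm}\label{thmE}
Let $\kappa=\max\{n/2,\,n-\rho\}$. For every $v\in\R^n$, the monomials $x^\alpha$ with $\alpha\in(v+\kappa\Pi)\cap\Z^n$ span the space of all functions $\NN\to\kk$.
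\end{thm}

Over $\C$ one has $\kappa=n/2$, and Theorem \ref{thmA} is the case of a simplex and one particular $v$. No nondegeneracy along the faces of $\Pi$ is assumed. In characteristic zero Theorem \ref{thmE} is close in spirit to the toric vanishing theorems in \cite{Du}, \cite{Ch}.

The proof runs as follows. We raise a linear relation between the nodes to the $p$-th power, and multiply it by a polynomial which behaves at each node like the divided power $f^j/j!$, with $j=n(p-1)/2$. If the first relation holds in too large a degree, the new one holds in a still larger degree, and iteration gives a contradiction. A lifting modulo $p^2$ provides the divided powers for $j<p^2$.

Several ingredients are borrowed. Iterating Frobenius in this way is the method of Mehta and Ramanathan \cite{MR}, and the local condition on the multiplier is modelled on Fedder's criterion \cite{Fe}. Liftings modulo $p^2$ as a substitute for Hodge theory are due to Deligne and Illusie \cite{DI}. The polynomial $\theta$ in \eqref{theta} is closely related to the one used for quasi-$F$-splitting in \cite{KTY}, and the link between Frobenius lifts and divided powers is standard, see \cite[\S2]{BS}. For another Frobenius approach to Hodge-theoretic properties of singularities, see \cite{KW}.

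\section{Frobenius and relations between points of a torus}\label{sec2}

In this section $p>0$, $R=\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$, and $\NN\subset(\kk^*)^n$ is finite. The set of exponents of $P\in R$ is denoted by $\supp P$. For $a\in\NN$, let $\mm_a\subset R$ be the maximal ideal of $a$, and let $\mm_a^{[p]}$ be the ideal generated by the $p$-th powers of its elements. Then
$$R/\mm_a^{[p]}=\kk[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p),\qquad y_i=x_i-a_i,$$
is a graded Gorenstein algebra. Its socle has degree $n(p-1)$ and is spanned by $s_a=\prod_i(x_i-a_i)^{p-1}$. We say that $\Gamma\in R$ is \emph{adapted} to $\NN$ if its class lies in this socle for every $a\in\NN$.

For $A\subset\R^n$, an \emph{$A$-relation} is a vector $c=(c_a)\in\kk^{\NN}$ such that
$$\sum_{a\in\NN}c_aa^\alpha=0\quad\text{for all }\alpha\in A\cap\Z^n.$$
The monomials with exponents in $A$ span all functions on $\NN$ if and only if every $A$-relation is zero.

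\begin{lem}\label{lemF}
Let $\Gamma$ be adapted to $\NN$. There are scalars $u_a$, with $u_a\ne0$ if and only if $\Gamma\notin\mm_a^{[p]}$, having the following property. If $A'+\supp\Gamma\subset pA$ and $c$ is an $A$-relation, then $(u_ac_a^p)$ is an $A'$-relation.
\end{lem}

\begin{proof}
Let $U:R\to R$ be the $\kk$-linear map which fixes $x^\gamma$ for $\gamma\in p\Z^n$ and kills the other monomials. Put $\lambda_a(P)=U(P)(a)$. Since $U(y^pP)=y^pU(P)$ for all $y,P\in R$, the functional $\lambda_a$ vanishes on $\mm_a^{[p]}$. Moreover $\lambda_a(s_a)=\prod_i(-a_i)^{p-1}\ne0$. Hence $u_a=\lambda_a(\Gamma)$ is nonzero exactly when $\Gamma\notin\mm_a^{[p]}$. As $\mm_a\Gamma\subset\mm_a^{[p]}$, we have $\lambda_a(\Gamma x^\beta)=u_aa^\beta$ for all $\beta\in\Z^n$.

Next, $\sum_ac_a^p\lambda_a(x^\gamma)=0$ for every $\gamma\in pA\cap\Z^n$. This is clear if $\gamma\notin p\Z^n$, and for $\gamma=p\alpha$ the sum is $(\sum_ac_aa^\alpha)^p=0$. If $\beta\in A'\cap\Z^n$, then $\supp(\Gamma x^\beta)\subset pA$, and therefore
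$$\sum_au_ac_a^pa^\beta=\sum_ac_a^p\lambda_a(\Gamma x^\beta)=0.\qedhere$$
\end{proof}

\begin{prop}\label{propF}
Let $L\subset\R^n$ be compact, convex and nonempty. Assume that $\Gamma$ is adapted to $\NN$, that $\supp\Gamma\subset(p-1)L$, and that $\Gamma\notin\mm_a^{[p]}$ for all $a\in\NN$. Then, for every $v\in\R^n$, all $(v+L)$-relations are zero.
\end{prop}

\begin{proof}
Let $C$ be a closed ball centered at $0$, of positive radius so small that $v+L+C$ and $v+L$ contain the same lattice points. Put $A_j=p^jv+L+p^jC$. By convexity $A_{j+1}+(p-1)L=pA_j$. So, by Lemma \ref{lemF}, a nonzero $A_0$-relation yields a nonzero $A_j$-relation for every $j$. For large $j$, the set $A_j$ contains a lattice translate of $\{0,\dots,|\NN|-1\}^n$. The corresponding monomials span all functions on $\NN$ by Lagrange interpolation, a contradiction.
\end{proof}

\section{Powers versus divided powers at a node}\label{sec3}

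We keep $p>0$. Let $g$, $\Pi$, $\NN\ne\emptyset$ and $\rho$ be as in Theorem \ref{thmE}. Put $\nu=[n/2]$ and
\begin{equation}\label{Q}
Q(y)=y_1y_2+\dots+y_{2\nu-1}y_{2\nu}\ \ (+\,y_n^2\text{ if $n$ is odd}).
\end{equation}
At each $a\in\NN$ we choose a basis $y_1,\dots,y_n$ of the span of the $x_i-a_i$ such that $g\equiv Q(y)$ modulo $\mm_a^3$. We still have $R/\mm_a^{[p]}=\kk[y]/(y_1^p,\dots,y_n^p)$.

The graded ring $B=W[y]/(y_1^p,\dots,y_n^p)$ is a free $W$-module. In $B[1/p]$ the multinomial formula gives
\begin{equation}\label{dp}
\frac{Q^j}{j!}=\sum\frac{y_n^{2j_0}}{j_0!}\prod_{i=1}^{\nu}\frac{(y_{2i-1}y_{2i})^{j_i}}{j_i!}.
\end{equation}
The sum is over $j_0+\dots+j_\nu=j$, where $0\le j_i\le p-1$ for $i\ge1$, and where $0\le j_0\le(p-1)/2$ if $n$ is odd and $j_0=0$ if $n$ is even. All coefficients are units of $W$, so $Q^j/j!\in B$. Let $Q^{[j]}$ be its class in $B/pB$. The upper bounds on the $j_i$ add up to the integer
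$$J=n(p-1)/2.$$

\begin{lem}\label{lemQ}
One has $Q^{[j]}\ne0$ for $0\le j\le J$. If $j<J$, then $\ell\, Q^{[j]}\ne0$ for every nonzero linear form $\ell$.
\end{lem}

\begin{proof}
For $j\le J$ the sum \eqref{dp} is nonempty, and its monomials are distinct. Let $j<J$. For any one of the indices $j_i$ (other than $j_0$ when $n$ is even) there is a term in which this index is below its upper bound. Hence each of $y_1Q^{[j]},\dots,y_nQ^{[j]}$ is nonzero. Now grade by $\Z^\nu$, giving $y_{2i-1}$ and $y_{2i}$ the weights $e_i$ and $-e_i$, and $y_n$ the weight $0$ if $n$ is odd. These $n$ products have distinct weights, so they are linearly independent.
\end{proof}

\begin{prop}\label{propG}
For $0\le j\le\rho(p-1)$ there is $G_j\in R$ with $\supp G_j\subset j\Pi$ such that, for every $a\in\NN$, the class of $G_j$ in $R/\mm_a^{[p]}$ is a nonzero multiple of $Q^{[j]}$ plus terms of degree $>2j$.
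\end{prop}

\begin{proof}
If $j\le p-1$, take $G_j=g^j$. This settles the case $\rho=1$.

Let $\rho=p+1$, so that $j\le p^2-1$. Put $\tilde R=W[x_1^{\pm1},\dots,x_n^{\pm1}]$. By hypothesis there are a lifting $\tilde g\in\tilde R$ of $g$ with $\supp\tilde g\subset\Pi$, and liftings $\tilde a\in(W^*)^n$ of the points $a\in\NN$, such that $\tilde g$ and its partial derivatives take values in $p^2W$ at each $\tilde a$. Let $\phi$ be the endomorphism of $\tilde R$ which is the Frobenius automorphism on $W$ and sends $x_i$ to $x_i^p$. Then $\phi(P)\equiv P^p$ modulo $p$ for all $P$, and we may define
\begin{equation}\label{theta}
\theta=\frac{\tilde g^{\,p}-\phi(\tilde g)}{p}\in\tilde R,\qquad\supp\theta\subset p\Pi.
\end{equation}

Fix $a\in\NN$ and lift the $y_i$ to $W$-linear combinations of the $x_l-\tilde a_l$, still denoted by $y_i$. Then $\tilde R/(y_1^p,\dots,y_n^p)=B$, and
$$\tilde g=g'+p^2g''\quad\text{with } g'\in(y_1,\dots,y_n)^2\subset\tilde R,\quad g''\in\tilde R.$$
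Since $\phi(y_i)\in y_i^p+p\tilde R$, the image of $\phi(y_i)$ in $B$ lies in $pB$. Hence the image of $\phi(\tilde g)$ lies in $p^2B$, and
$$p\,\theta\equiv(g')^p\pmod{p^2B}.$$
In $B$, the element $g'$ has no terms of degree $<2$, and its part of degree $2$ is congruent to $Q$ modulo $p$. So $(g')^p$ has no terms of degree $<2p$, and its part of degree $2p$ is congruent to $Q^p$ modulo $p^2$. As $B$ is $W$-free, we can divide by $p$. We find that the reduction $\bar\theta\in R$ of $\theta$ has, in $R/\mm_a^{[p]}$, the class of $Q^p/p$ plus terms of degree $>2p$.

Write $j=i+pl$ with $0\le i,l\le p-1$, and set $G_j=g^i\bar\theta^{\,l}$. Then $\supp G_j\subset j\Pi$, and the class of $G_j$ is that of $Q^j/p^l$ plus terms of degree $>2j$. Since $j!/p^l$ is a unit of $W$, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thmB} and \ref{thmE}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmE}]
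Assume first that $p>0$ and $n\le2\rho$. Then $J\le\rho(p-1)$. By Proposition \ref{propG} and Lemma \ref{lemQ}, the class of $\Gamma=G_J$ spans the socle of $R/\mm_a^{[p]}$ for every $a\in\NN$. Since $\supp\Gamma\subset(p-1)\frac n2\Pi$, Proposition \ref{propF} applies with $L=\frac n2\Pi$.

If $n>2\rho$, put $j=\rho(p-1)$ and write $g_i=\partial g/\partial x_i$. Take
$$\Gamma=G_j\cdot P(x_1g_1,\dots,x_ng_n),$$
where $P$ is a general form of degree $(n-2\rho)(p-1)=n(p-1)-2j$. Then $\Gamma$ is adapted to $\NN$ and $\supp\Gamma\subset(p-1)(n-\rho)\Pi$. At each node the linear parts of the $x_ig_i$ form a basis of the linear forms, and $Q^{[j]}\ne0$. By Gorenstein duality, the condition $\Gamma\in\mm_a^{[p]}$ is thus a nontrivial linear condition on $P$, which a general $P$ does not satisfy. Proposition \ref{propF} applies with $L=(n-\rho)\Pi$.

Finally let $p=0$. Choose a finitely generated subring $\Lambda\subset\kk$ containing the coefficients of $g$ and the coordinates of the nodes. We may assume that the following are units of $\Lambda$: the integer $n!$, the coordinates of the nodes, their nonzero differences, and the Hessian determinants at the nodes. After inverting one more element, $\Lambda$ is smooth over $\Z$. Choose a homomorphism $\Lambda\to\overline{\F}_\ell$ for some prime $\ell$; then $\ell>n$. By smoothness it lifts to $W(\overline{\F}_\ell)/\ell^2$. So the reduction of $(g,\NN)$ has $|\NN|$ distinct marked nodes and lifts modulo $\ell^2$. By the first case, the matrix $(a^\alpha)$, with $a\in\NN$ and $\alpha\in(v+\frac n2\Pi)\cap\Z^n$, has rank $|\NN|$ over $\overline{\F}_\ell$. Hence it has the same rank over $\kk$.
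\end{proof}

The next lemma is well known over $\C$, see \cite{D1}. We check that it holds in our setting.

\begin{lem}\label{lemdual}
Let $D$ be nodal with singular set $\NN$, and let $p\nmid d$. Then $H^n(K^*(f))_m$ is dual to the cokernel of the evaluation map $S_{nd-n-1-m}\to\kk^{\NN}$. In particular \eqref{REL} holds.
\end{lem}

\begin{proof}
By Euler's formula, the ideal $J_f=(f_0,\dots,f_n)$ defines the reduced scheme $\NN$. In general coordinates, $f_1,\dots,f_n$ is therefore a regular sequence. Let $\mathfrak c$ be the ideal it generates. Sending a syzygy $(a_0,\dots,a_n)$ to $a_0$ identifies the syzygies modulo the Koszul ones with
$$(\mathfrak c:f_0)/\mathfrak c=\operatorname{Hom}_S(S/J_f,S/\mathfrak c)=\operatorname{Ext}^n_S(S/J_f,S)(-n(d-1)).$$
By local duality, the part of degree $r=m-n$ of this module is dual to $H^1_{S_+}(S/J_f)_s$, where $s=n(d-2)-1-r=nd-n-1-m$. The latter space is the cokernel of $S_s\to\kk^{\NN}$.
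\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose coordinates such that no point of $\NN$ lies on a coordinate hyperplane. A linear change of coordinates lifts to $W$, so this does not affect $\rho$. Put $g=f(1,x_1,\dots,x_n)$ and $\Pi=d\Delta$, where
$$\Delta=\{\alpha\in\R_{\ge0}^n:\ |\alpha|=\alpha_1+\dots+\alpha_n\le1\}.$$

Let $n\le2\rho$, and take $v=(\varepsilon-1,\dots,\varepsilon-1)$ with $0<\varepsilon<1/(2n)$. Every lattice point of $v+\frac n2\Pi$ satisfies $\alpha_i\ge0$ and $|\alpha|\le n(d-2)/2$. So $\sigma(\NN)\le n(d-2)/2$ by Theorem \ref{thmE}.

Let now $n>2\rho$, so that $p>0$. Set
$$t=\rho d+(n-2\rho)(d-1)=(n-\rho)(d-2)+n,$$
and let $A$ be the interior of $t\Delta$. The monomials with exponents in $A$ are the products of $x_1\cdots x_n$ with the monomials of degree at most $(n-\rho)(d-2)-1$. We must show that all $A$-relations are zero.

Suppose not, and choose a nonzero $A$-relation $c$ with as few nonzero entries as possible. As $A$ contains a lattice point, there are two distinct nodes $a,b$ with $c_ac_b\ne0$. Consider the polar polynomial
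$$h=d\cdot g-\sum_{i=1}^n(x_i-a_i)g_i.$$
It has degree at most $d-1$ by Euler's formula, it vanishes on $\NN$, and it lies in $\mm_a^2$. Modulo $\mm_b^2$ it equals $-\sum_i(b_i-a_i)g_i$. Its linear part $\ell$ at $b$ is thus nonzero, because the Hessian at $b$ is invertible.

Put $j=\rho(p-1)$. Then $j<J$, so $\ell\,Q^{[j]}\ne0$ in $R/\mm_b^{[p]}$ by Lemma \ref{lemQ}. By Gorenstein duality there is a monomial $M$ in $g_1,\dots,g_n$, of degree $(n-2\rho)(p-1)-1$, such that
$$\Gamma=G_j\,h\,M\notin\mm_b^{[p]}.$$
At every node, the class of $\Gamma$ has order at least $2j+(n-2\rho)(p-1)=n(p-1)$. Hence $\Gamma$ is adapted to $\NN$. At $a$ the order is larger, so $\Gamma\in\mm_a^{[p]}$. Moreover $\Gamma$ is a polynomial of degree at most $(p-1)t$, which gives $A+\supp\Gamma\subset pA$. By Lemma \ref{lemF}, the vector $(u_zc_z^p)_{z\in\NN}$ is again an $A$-relation. It is nonzero at $b$, and it vanishes at $a$ and wherever $c$ does. This contradicts the choice of $c$.

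For a nodal $D$ with $p\nmid d$, formula \eqref{REL} now gives
$$\mdr(D)\ge n(d-2)/2\ \text{ if }n\le2\rho,\qquad\mdr(D)\ge\rho(d-2)+1\ \text{ if }n>2\rho.$$
The first inequality is (i). For $n\ge3$ both right-hand sides exceed $d-2$, which proves (ii).
\end{proof}

\section{Some examples and the proof of Theorem \ref{thmC}}\label{sec5}

\begin{ex}\label{ex0}
Let $\nu=[n/2]$, and let $P$ and $P'$ be separable polynomials in one variable, of degrees $d-1$ and $[d/2]$. The affine hypersurface
$$\sum_{i=1}^{\nu}x_{2i-1}P(x_{2i})\ \ (+\,P'(x_n)^2\text{ if $n$ is odd})=0$$
has a node at each point of the grid $\NN$ defined by $x_{2i-1}=P(x_{2i})=0$ for all $i$, and by $P'(x_n)=0$ if $n$ is odd. Here $p\ne2$ if $n$ is odd. For $p>0$ the pair lifts to $W$. A grid of size $m_1\times\dots\times m_n$ has $\sigma=\sum_i(m_i-1)$, so $\sigma(\NN)=[n(d-2)/2]$.
\end{ex}

From now on $p>0$, $q=p^s$ with $s\ge1$, and $d=q+1$. Polynomials involving both $x$ and $x^q$ are a classical way to produce double zeros at rational points \cite{SV}, and rational points are a known source of non-liftable varieties \cite{AZ}. The first example below was suggested by the nodes of Hasse invariants at superspecial points, see \cite{Og}. What matters for us is the degree of the syzygies.

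\begin{ex}\label{ex1}
Let $p$ be odd, $E=x_0^2+\dots+x_n^2$, and
$$f=x_0^{q+1}+\dots+x_n^{q+1}-E^{(q+1)/2}.$$
Then $f_i=x_i^q-E^{(q-1)/2}x_i$. A singular point of $D$ is therefore defined over $\F_q$, and a point $x\in\F_q^{n+1}\setminus\{0\}$ is singular if and only if $E(x)$ is a nonzero square in $\F_q$. At such a point the matrix of second derivatives is $(x_ix_j/E(x)-\delta_{ij})$, which has rank $n$. So $D$ is nodal. One has the syzygy
$$\sum_{i=0}^n\bigl(x_i^q+E^{(q-1)/2}x_i\bigr)f_i=E^q-E^{q-1}E=0.$$
At a node $x\in\F_q^{n+1}$ its vector of coefficients is $2x\ne0$, whereas Koszul syzygies vanish at all nodes. Hence $\mdr(D)\le q=d-1$.
\end{ex}

The other examples share the following setup. Let $Q\in\Z[x_1,\dots,x_n]$ be the form \eqref{Q}, and let $\langle\ ,\ \rangle$ be the bilinear form with $\langle x,x\rangle=2Q(x)$ and $\partial Q/\partial x_i=\langle e_i,x\rangle$. It is nondegenerate modulo $p$. Write $x^m=(x_1^m,\dots,x_n^m)$, and let $[a]\in W^n$ be the Teichm\"uller lifting of $a\in\F_q^n$. Consider
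$$F=\langle x,x^q\rangle-Q(x)+H(x),$$
where $H\in W[x]$ has degree at most $q$ and all its partial derivatives are divisible by $p$. Then
\begin{equation}\label{grad}
\frac{\partial F}{\partial x_i}\equiv\langle e_i,x^q-x\rangle+\frac{\partial H}{\partial x_i}\pmod q,\qquad F([a])=Q([a])+H([a]).
\end{equation}
Let $D\subset\PP^n$ be the projective closure of the reduction of $F=0$. It has no singular point at infinity, since modulo $p$ the partial derivatives of $\langle x,x^q\rangle$ vanish simultaneously only at $0$. Modulo $p$, the critical points of $F$ are the points of $\F_q^n$, and all are nondegenerate. So the singular points of $D$ are nodes, namely the $a\in\F_q^n$ with $Q(a)+H(a)=0$ in $\kk$.

We use the Chevalley--Warning identity: the sum over $\F_q^n$ of a polynomial of degree $<n(q-1)$ is zero. Suppose that a polynomial $\chi$ restricts on $\F_q^n$ to the characteristic function of a nonempty subset $\NN$. Applying the identity to the multiples of $\chi$, we get
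\begin{equation}\label{CW}
\sigma(\NN)\ge n(d-2)-\deg\chi.
\end{equation}

\begin{ex}\label{ex2}
Let $T=\sum_{i=0}^{s-1}Q(x^{p^i})$, of degree $2q/p$, and take $H=T-Q$. For $a\in\F_q^n$ the value $\tau_a=F([a])=T([a])$ is the trace of $Q([a])\in W(\F_q)$, so $\tau_a\in\Z_p$. The singular set of $D$ is $\{a:\tau_a\equiv0\bmod p\}$. It contains $0$, and its characteristic function is $1-T^{p-1}$. For $p=2$ this polynomial has degree $q$, so $\mdr(D)\le d-1$ by \eqref{CW} and \eqref{REL}.

For any $p$, consider the subset $\NN=\{a:\tau_a\equiv0\bmod p^2\}$, which also contains $0$. At $[a]$ the gradient of $F$ is divisible by $p$ and the Hessian is invertible. So there is $\tilde a\equiv[a]$ modulo $p$ at which the gradient vanishes modulo $p^2$, and Taylor's formula gives $F(\tilde a)\equiv\tau_a$ modulo $p^2$. Thus $(D,\NN)$ lifts modulo $p^2$.

The polynomial $T_1=(T(x^p)-T(x)^p)/p\in\Z[x]$ has degree at most $2q$, and $T_1([a])=(\tau_a-\tau_a^p)/p\in\Z_p$. Hence $(1-T^{p-1})(1-T_1^{p-1})$ is the characteristic function of $\NN$, and \eqref{CW} gives
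$$\sigma(\NN)\ge n(q-1)-2q(p^2-1)/p.$$
This exceeds $n(q-1)/2$ as soon as $n\ge4p$ and $q>p^2$.
\end{ex}

\begin{ex}\label{ex3}
Fix $e\ge2$ and $q\ge2p^{2e-1}$. Let $Q_0,Q_1,\dots\in\F_p[x]$ be the components of the Witt vector $Q([x_1],\dots,[x_n])$. Then $Q_0$ is the reduction of $Q$, and $Q_i$ is homogeneous of degree $2p^i$. Lift each $Q_i$ to a form $\tilde Q_i\in\Z[x]$ of the same degree. Choose $\lambda_1,\dots,\lambda_{e-1}\in W$ such that the residues of $1,\lambda_1,\dots,\lambda_{e-1}$ are linearly independent over $\F_q$, and take
$$H=\sum_{i=1}^{e-1}\lambda_i\tilde Q_i^{\,p^e}.$$
By the linear independence, the singular set of $D$ is
$$\NN=\{a\in\F_q^n:\ Q_0(a)=\dots=Q_{e-1}(a)=0\},$$
and it contains $0$. For $a\in\NN$, both $Q([a])$ and $H([a])$ lie in $p^eW$. The partial derivatives of $H$ are divisible by $p^e$. So \eqref{grad} shows that $D$ lifts modulo $p^e$ with all its nodes. The characteristic function of $\NN$ is $\prod_{i<e}(1-Q_i^{q-1})$, whence
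$$\mdr(D)\le2\,\frac{p^e-1}{p-1}\,(d-2).$$
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmC}]
Example \ref{ex1} for $p$ odd, and Example \ref{ex2} for $p=2$, give nodal hypersurfaces with $\mdr(D)\le d-1$. Equality holds by Theorem \ref{thmB} (ii). For $n\ge3$ and $q>3$ one has $d-1=q<n(q-1)/2$. This proves (i). Claims (ii) and (iii) follow from Examples \ref{ex2} and \ref{ex3}.
\end{proof}

\section{Nodal surfaces and the proof of Corollary \ref{corSeveri} and Theorem \ref{thmD}}\label{sec6}

Take $n=3$ and $p$ odd in Theorem \ref{thmB}. For $\rho=1$ it gives $\sigma(\NN)\le2d-5$. For $\rho=p+1$ it gives
$$\sigma(\NN)\le[3(d-2)/2]=d+[d/2]-3\le2d-5.$$
The surface in Example \ref{ex1} has $\sigma(\NN)=3(d-2)-(d-1)=2d-5$ by \eqref{REL}. This proves Corollary \ref{corSeveri}.

We turn to Theorem \ref{thmD}. Since $d+[d/2]-3\le d$ for $d\le7$, Corollary \ref{corSeveri} shows that (1) implies (2). Choose an affine chart containing the nodes $a_1,\dots,a_\delta$, and let $g$ be an equation of $D$ in it. Near our point, $\VV_{d,\delta}$ is defined in the product of $(\A^3_W)^\delta$ with the projective space of surfaces by the $4\delta$ equations $g(a_i)=0$, $\nabla g(a_i)=0$. Their linearization is
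$$(\dot g,\dot a_1,\dots,\dot a_\delta)\longmapsto\bigl(\dot g(a_i),\ \nabla\dot g(a_i)+\operatorname{Hess}(g)(a_i)\,\dot a_i\bigr)_{1\le i\le\delta}.$$
The Hessians are invertible, so this map is onto when (2) holds. The Jacobian criterion then gives (3). Clearly (3) implies (1).

For $d\le5$ we have $2d-5\le d$, so (2) always holds. For $q=5$, the sextic in Example \ref{ex1} has $\sigma(\NN)=7$, so (2) fails. This completes the proof.

\begin{rk}\label{rkopen}
The following questions remain open.
\begin{enumerate}
\item Let $p$ be odd and $2p+3\le n\le4p-1$. Does $\sigma(\NN)\le n(d-2)/2$ hold for all pairs which lift modulo $p^2$?
\item Does this inequality hold in every dimension for pairs which lift to $W$? By Theorem \ref{thmC} (iii), no fixed power of $p$ is enough in all dimensions.
\item Theorem \ref{thmB} (ii) is sharp in the degrees $d=p^s+1$. What is the least value of $\mdr(D)$ for the other degrees? In particular, how large must $p$ be, in terms of $n$ and $d$, for Theorem \ref{thmA} to hold with no lifting hypothesis?
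\end{enumerate}
\end{rk}

\begin{thebibliography}{KTY}

\bibitem[AZ]{AZ} P. Achinger, M. Zdanowicz, Some elementary examples of non-liftable varieties, arXiv:1606.04027.

\bibitem[BS]{BS} B. Bhatt, P. Scholze, Prisms and prismatic cohomology, Ann. of Math. 196 (2022), 1135--1275.

\bibitem[Ch]{Ch} B. Chen, Vanishing for Hodge ideals of $\mathbb Q$-divisors, arXiv:2004.05536.

\bibitem[DI]{DI} P. Deligne, L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987), 247--270.

\bibitem[D1]{D1} A. Dimca, Syzygies of Jacobian ideals and defects of linear systems, Bull. Math. Soc. Sci. Math. Roumanie 56 (2013), 191--203.

\bibitem[D2]{D2} A. Dimca, On the syzygies and Hodge theory of nodal hypersurfaces, arXiv:1310.5344.

\bibitem[DSa]{DSa} A. Dimca, M. Saito, Generalization of theorems of Griffiths and Steenbrink to hypersurfaces with ordinary double points, arXiv:1403.4563.

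\bibitem[DSt]{DSt} A. Dimca, G. Sticlaru, On the syzygies and Alexander polynomials of nodal hypersurfaces, Math. Nachr. 285 (2012), 2120--2128.

\bibitem[Du]{Du} Y. Dutta, Vanishing for Hodge ideals on toric varieties, arXiv:1807.11911.

\bibitem[Fe]{Fe} R. Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[KTY]{KTY} T. Kawakami, T. Takamatsu, S. Yoshikawa, Fedder type criteria for quasi-$F$-splitting, arXiv:2204.10076.

\bibitem[KW]{KW} T. Kawakami, J. Witaszek, Higher $F$-injective singularities, arXiv:2412.08887.

\bibitem[Kl]{Kl} R. Kloosterman, Nodal surfaces with obstructed deformations, arXiv:1612.06726.

\bibitem[Li]{Li} N. Lindner, Hypersurfaces with defect, arXiv:1610.04077.

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, Frobenius splitting and cohomology vanishing for Schubert varieties, Ann. of Math. 122 (1985), 27--40.

\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, Hodge ideals, Mem. Amer. Math. Soc. 262 (2019), no. 1268.

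\bibitem[Og]{Og} A. Ogus, Singularities of the height strata in the moduli of K3 surfaces, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 325--343.

\bibitem[Se]{Se} F. Severi, Sul massimo numero di nodi di una superficie di dato ordine dello spazio ordinario o di una forma di un iperspazio, Ann. Mat. Pura Appl. 25 (1946), 1--41.

\bibitem[SV]{SV} K.-O. St\"ohr, J. F. Voloch, Weierstrass points and curves over finite fields, Proc. London Math. Soc. 52 (1986), 1--19.

\end{thebibliography}

\end{document}
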